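\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\CE}{\mathcal{C}_{\mathcal{E}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Var}{\mathcal{V}\mathsf{ar}}
\newcommand{\ty}{\mathrm{ty}}
\newcommand{\nf}[1]{{#1}{\downarrow}}
\newcommand{\conv}{\leftrightarrow^*}
\newcommand{\push}[2]{\langle #1,#2\rangle}
\newcommand{\any}{\_}

\title{Taylor Terms and the Modularity of Completeness}
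\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The disjoint union of two complete term rewrite systems need not be
terminating. We show that the obstruction is a Taylor term, a notion from
universal algebra. Completeness is modular for finite systems without Taylor
terms. This covers the left-linear systems of Toyama, Klop, and Barendregt,
the non-collapsing systems, and surjective pairing. The condition cannot be
weakened: every complete system with a Taylor term has a finite, complete,
non-collapsing partner such that their union is not terminating. In fact no
complete system over the joint signature is equivalent to that union.
\end{abstract}

\section{Introduction}

A theorem of Toyama, Klop, and Barendregt~\cite{TKB95} says that two complete
(i.e., terminating and confluent) rewrite systems without common function
symbols have a complete union if both are left-linear. Some hypothesis is
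needed. Confluence is modular~\cite{T87a} but termination is not, and
confluence of the components does not help~\cite{T87b}. In an example of
Drosten~\cite{D89} the components are
\begin{align*}
\RR &= \{\, \m f(\m a,\m b,x) \to \m f(x,x,x),\ \m f(x,y,z) \to \m c,\
\m a \to \m c,\ \m b \to \m c \,\} \\
\MM &= \{\, \m m(x,y,y) \to x,\ \m m(y,y,x) \to x \,\}
\end{align*}
Both are complete. Yet $s = \m m(\m a,\m c,\m b)$ rewrites to $\m a$ as well
as to $\m b$, so $\m f(s,s,s)$ rewrites to itself.

This leaves the problem of determining which complete systems can be combined
safely. Several sufficient conditions are known besides left-linearity. One
may restrict collapsing or duplicating rules~\cite{R87,M89}, require
termination in the presence of nondeterministic choice~\cite{G94,O94}, or
require that terms collapse in a unique way~\cite{G96}. Other natural
candidates have been refuted: it is not enough that the systems are
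irreducible~\cite{M90}, nor that they never erase variables~\cite{O95}. To our
knowledge, no condition extending the theorem of~\cite{TKB95} has been shown
to be necessary.

In this article we give a necessary and sufficient condition for finite
systems. It depends only on the equational theory of a system. A \emph{Taylor
term}~\cite{T77} is an idempotent term satisfying identities that prevent it
from being a projection; $\m m(x,y,z)$ is an example. We prove that
completeness is modular for systems without Taylor terms
(Theorem~\ref{thm-main}), and that every complete system with a Taylor term
has a non-terminating union with some complete non-collapsing system
(Theorem~\ref{thm-converse}). Hence the systems without Taylor terms form the
largest class of finite complete systems that contains the non-collapsing ones
and for which completeness is modular.

Both directions have consequences for equational reasoning. The first shows
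that some collapsing and non-left-linear systems, like surjective pairing, can
be added to \emph{every} finite complete system. The second holds in a strong
form: no other set of rules over the same symbols repairs the union. For
instance, there is a finite complete system on whose disjoint union with group
theory Knuth--Bendix completion cannot succeed, whatever reduction order is
used.

After fixing notation in Section~\ref{sec-prelim}, we explain in
Section~\ref{sec-selectors} how the absence of Taylor terms lets us select
arguments consistently. Section~\ref{sec-main} contains the modularity
theorems and Section~\ref{sec-applications} their applications. The converse
is the subject of Section~\ref{sec-converse}. Earlier results and the origins
of our techniques are discussed in Section~\ref{sec-related}, and
Section~\ref{sec-conclusion} lists the remaining questions.

\section{Preliminaries}
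\label{sec-prelim}

Our terminology follows~\cite{BN98}. Terms in $\TT(\FF,\VV)$ are built from a
signature $\FF$ and an infinite set $\VV$ of variables, which contains the
distinct variables $x$, $y$, and $z$. A \emph{variable substitution} maps
variables to variables. We write $s\{x \mapsto t\}$ for the result of
replacing $x$ by $t$ in $s$, and $s^x$ for the result of replacing
\emph{every} variable of $s$ by $x$. Contexts consist of function symbols and
holes $\square$ only, and $C[t_1,\dots,t_n]$ is obtained by filling the holes
of $C$ from left to right.

The rules $\ell \to r$ of a term rewrite system (TRS) satisfy
$\ell \notin \VV$ and $\Var(r) \subseteq \Var(\ell)$. A rule is
\emph{collapsing} if $r \in \VV$ and \emph{erasing} if
$\Var(r) \neq \Var(\ell)$. A TRS is non-collapsing if it has no collapsing
rule. Two TRSs are \emph{disjoint} if their signatures are, and two TRSs over
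the same signature are \emph{equivalent} if they have the same conversion
relation $\conv$. A TRS is \emph{$\CE$-terminating} if it remains terminating
when $\CE = \{ \m G(x,y) \to x,\ \m G(x,y) \to y \}$ is added, for a fresh
symbol $\m G$.

A term is terminating if it starts no infinite rewrite sequence. On
terminating terms, the union of the rewrite relation and the proper superterm
relation is well-founded. Every non-terminating term has a \emph{minimal}
non-terminating subterm, i.e., one whose proper subterms are terminating. We
use the following result of Toyama~\cite{T87a}.

\begin{theorem}
\label{thm-toyama}
The union of two disjoint confluent TRSs is confluent. \qed
\end{theorem}

\section{Taylor Terms and Selectors}
\label{sec-selectors}

This section concerns a single TRS $\cS$ over a signature $\FF$, and only its
conversion relation matters.

\begin{definition}
\label{def-taylor}
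A term $t$ is \emph{idempotent} if $t^x \conv x$. An idempotent term $t$ with
variables $x_1,\dots,x_n$ ($n \geq 1$) is a \emph{Taylor term} if for every
$1 \leq i \leq n$ there are substitutions
$\sigma_i,\tau_i\colon \Var(t) \to \{x,y\}$ such that
\[
\sigma_i(x_i) = x, \qquad \tau_i(x_i) = y, \qquad t\sigma_i \conv t\tau_i.
\]
A TRS without Taylor terms is called \emph{Taylor-free}.
\end{definition}

\begin{example}
\label{ex-taylor}
In the TRS $\MM$ of the introduction, $\m m(x_1,x_2,x_3)$ is a Taylor term.
The conversion $\m m(x,x,x) \conv \m m(y,y,x)$ deals with $x_1$ and $x_2$, and
$\m m(x,x,x) \conv \m m(x,y,y)$ deals with $x_3$. For the same reason
$x_1 \cdot (x_2^{-1} \cdot x_3)$ is a Taylor term of the complete system for
groups~\cite{KB70}. Erasing rules are not needed. The complete TRS
\[
\m w(x,x,y) \to \m v(x,y) \quad\ \m w(x,y,x) \to \m v(x,y) \quad\
\m w(y,x,x) \to \m v(x,y) \quad\ \m v(x,x) \to x
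\]
has the Taylor term $\m w(x_1,x_2,x_3)$.
\end{example}

We use Taylor-freeness to choose one variable in every idempotent term, in a
way that respects conversions and the identification of variables. Such
choices are also needed for terms that are not idempotent.

\begin{definition}
A \emph{type} is a term $\beta \in \TT(\FF,\{x\})$. A term $s$ \emph{has type}
$\beta$ if $s^x \conv \beta$. A \emph{selector for $\beta$} is a map $\chi$
from the terms of type $\beta$ to $\VV$ such that
\[
s\sigma \conv t \quad\text{implies}\quad \chi(t) = \sigma(\chi(s))
\]
for all terms $s$, $t$ of type $\beta$ and all variable substitutions
$\sigma$.
\end{definition}

The terms of type $x$ are the idempotent ones, and convertible types have the
same selectors. We always have $\chi(s) \in \Var(s)$, since otherwise a
substitution that moves only $\chi(s)$ would violate the condition with
$t = s$. The next lemma is essentially due to Taylor~\cite{T77}. We include
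the standard proof.

\begin{lemma}
\label{lem-taylor}
A TRS is Taylor-free if and only if it has a selector for $x$.
\end{lemma}

\begin{proof}
If $\xi$ is a selector for $x$ and $t$ is a Taylor term with $\xi(t) = x_i$,
then $x = \xi(t\sigma_i) = \xi(t\tau_i) = y$, which is absurd.

Conversely, let the TRS be Taylor-free. Then $x$ and $y$ are not convertible,
as otherwise $x$ would be a Taylor term. So every idempotent term contains a
variable. We must choose $\xi(t)$ from the finite set $\Var(t)$, for each
idempotent $t$, subject to constraints that involve two terms each. Suppose
this is impossible. By compactness it is already impossible for finitely many
idempotent terms $t_1,\dots,t_k$.

Take a new variable $T_k(u_1,\dots,u_k)$ for each tuple in
$\Var(t_1) \times \dots \times \Var(t_k)$. For $j = k,\dots,1$ let
$T_{j-1}(u_1,\dots,u_{j-1})$ be obtained from $t_j$ by replacing each variable
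$u$ by $T_j(u_1,\dots,u_{j-1},u)$. The resulting term $T = T_0$ is idempotent.
If $\pi_j$ maps every variable $T_k(u_1,\dots,u_k)$ to $u_j$, then
$T\pi_j \conv t_j$ by idempotence of the other $t_l$.

Consider a variable $T_k(u_1,\dots,u_k)$ of $T$. The choice $\xi(t_j) = u_j$
for $1 \leq j \leq k$ violates a constraint, so $t_j\sigma \conv t_l$ and
$\sigma(u_j) \neq u_l$ for some $j$, $l$, and $\sigma$. Let $\rho$ map $u_l$
to $y$ and all other variables to $x$. Then
$T\pi_j\sigma\rho \conv T\pi_l\rho$, and our variable is mapped to $x$ on the
left and to $y$ on the right. Hence $T$ is a Taylor term, a contradiction.
\end{proof}

\begin{example}
\label{ex-sp}
Surjective pairing is the complete TRS $\SP$ with the rules
\[
\m{fst}(\m{pair}(x,y)) \to x \qquad \m{snd}(\m{pair}(x,y)) \to y \qquad
\m{pair}(\m{fst}(x),\m{snd}(x)) \to x
\]
The functions $\{1,2\}^\omega \to \VV$ form a model, with
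$\m{fst}(f)(\alpha) = f(1\alpha)$, $\m{snd}(f)(\alpha) = f(2\alpha)$, and
$\m{pair}(f_1,f_2)(i\alpha) = f_i(\alpha)$. Interpret each variable as the
corresponding constant function and let $\xi(t)$ be the value of $t$ at
$111\cdots$. This is a selector, so $\SP$ is Taylor-free. It does make a
choice: the idempotent term $\m{pair}(\m{fst}(x),\m{snd}(y))$ is convertible
to neither variable, and $\xi$ selects $x$.
\end{example}

For the rest of the section we fix a selector $\xi$ for $x$.

\begin{definition}
A \emph{pointer} for $\beta$ is a selector $\chi$ for $\beta$ such that
$\chi(\beta\{x \mapsto s\}) = \xi(s)$ for every idempotent term $s$.
\end{definition}

Convertible types have the same pointers, and $\xi$ is the only pointer for
$x$. In Example~\ref{ex-sp}, the maps $s \mapsto \xi(\m{fst}(s))$ and
$s \mapsto \xi(\m{snd}(s))$ are pointers for $\m{pair}(x,x)$. The key property
of pointers is that they can be passed from a context to exactly one of its
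holes.

\begin{lemma}
\label{lem-descent}
Let $\chi$ be a pointer for $\beta$, let $C$ be a context, and let
$\beta_1,\dots,\beta_n$ be types with $C[\beta_1,\dots,\beta_n] \conv \beta$.
There is a unique pair $(i,\chi')$ of an index and a pointer for $\beta_i$
such that
\begin{equation}
\label{eq-descent}
\chi(C[s_1,\dots,s_n]) = \chi'(s_i)
\end{equation}
for all terms $s_1,\dots,s_n$ of types $\beta_1,\dots,\beta_n$.
\end{lemma}

\begin{proof}
Take distinct variables $x_1,\dots,x_n$ and define $i$ and $\chi'$ by
\begin{align*}
x_i &= \chi(C[\beta_1\{x \mapsto x_1\},\dots,\beta_n\{x \mapsto x_n\}]) \\
\chi'(s) &= \chi(C[\beta_1,\dots,\beta_{i-1},s,\beta_{i+1},\dots,\beta_n])
\end{align*}
Both definitions are forced by~\eqref{eq-descent}, which gives uniqueness.

To verify~\eqref{eq-descent}, let $\bar s_1,\dots,\bar s_n$ be variants of
$s_1,\dots,s_n$ with pairwise disjoint sets of variables, and let
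$v = \chi(C[\bar s_1,\dots,\bar s_n])$. Mapping the variables of each
$\bar s_j$ to $x_j$ shows that $v \in \Var(\bar s_i)$. Let $v'$ be the
corresponding variable of $s_i$. Undoing all renamings gives
$\chi(C[s_1,\dots,s_n]) = v'$. Undoing the renaming of $s_i$ and mapping the
variables of the other $\bar s_j$ to $x$ gives $\chi'(s_i) = v'$.

Variable substitutions preserve types. So if $s\sigma \conv t$ then
by~\eqref{eq-descent}
\[
\chi'(t) = \chi(C[\beta_1\sigma,\dots,t,\dots,\beta_n\sigma]) =
\sigma(\chi(C[\beta_1,\dots,s,\dots,\beta_n])) = \sigma(\chi'(s))
\]
and thus $\chi'$ is a selector. It is a pointer because for idempotent $s$
each $\beta_j\{x \mapsto s\}$ has type $\beta_j$, whence
$\chi'(\beta_i\{x \mapsto s\}) =
\chi(C[\beta_1,\dots,\beta_n]\{x \mapsto s\}) =
\chi(\beta\{x \mapsto s\}) = \xi(s)$.
\end{proof}

We call $(i,\chi')$ the \emph{descent} of $\chi$ through $C$, with respect to
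$\beta_1,\dots,\beta_n$.

\section{Modularity by Selectors}
\label{sec-main}

We first state the two theorems to be proved in this section.

\begin{theorem}
\label{thm-main}
Let $\RR_1$ and $\RR_2$ be disjoint finite complete TRSs. If both are
Taylor-free then $\RR_1 \cup \RR_2$ is complete.
\end{theorem}

The second theorem is sharper. It says which role each system plays in a
counterexample.

\begin{theorem}
\label{thm-roles}
Let $\RR_1$ and $\RR_2$ be disjoint finite complete TRSs. If
$\RR_1 \cup \RR_2$ is not complete then one of the systems has a Taylor term
and the other is not $\CE$-terminating.
\end{theorem}

We translate mixed terms to terms over the signature of $\RR_1$ by removing
the layers that belong to $\RR_2$. The translation is defined in
Section~\ref{sec-translation} and shown to preserve rewrite steps in
Section~\ref{sec-simulation}. The theorems follow in Section~\ref{sec-proofs}.

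\subsection{The Translation}
\label{sec-translation}

Let $\RR_1$ and $\RR_2$ be disjoint finite complete TRSs over $\FF_1$ and
$\FF_2$. We call the symbols of $\FF_1$ \emph{black} and those of $\FF_2$
\emph{white}. A term has the color of its root, so variables have no color. A
context is black or white if all its function symbols are. Plain arrows refer
to $\RR_1 \cup \RR_2$. By Theorem~\ref{thm-toyama}, a terminating term $t$ has
a unique normal form $\nf t$.

Until Section~\ref{sec-proofs} we assume that $\RR_2$ is Taylor-free, and we
fix a selector $\xi$ for $x$. Types and pointers refer to $\RR_2$. No further
assumption is made on $\RR_1$.

\begin{definition}
For a terminating term $t$, the type $\ty(t)$ is obtained from $\nf t$ by
replacing its maximal non-white subterms by $x$.
\end{definition}

In particular $\ty(t) = x$ if $\nf t$ is not white.

\begin{lemma}
\label{lem-types}
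If $C$ is a white context and $t = C[t_1,\dots,t_n]$ is terminating, then
$C[\ty(t_1),\dots,\ty(t_n)] \to_{\RR_2}^* \ty(t)$.
\end{lemma}

\begin{proof}
The maximal non-white subterms of $C[\nf{t_1},\dots,\nf{t_n}]$ are normal
forms. Any step from a term with this property is an $\RR_2$-step above those
subterms. It preserves the property, and it remains a step when they are all
replaced by $x$. Apply this to a rewrite sequence that ends in $\nf t$.
\end{proof}

So a pointer for $\ty(t)$ has a descent through $C$ with respect to
$\ty(t_1),\dots,\ty(t_n)$. Descents are always taken with respect to these
types below.

The translation keeps black symbols and follows a pointer through white ones.
On the way it may meet a black term with a white normal form. The top layer of
this term will eventually collapse, and the pointer must be remembered for the
white terms below it. Since this can happen in a nested fashion, we use a
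stack.

\begin{definition}
A \emph{stack} is a finite sequence of pairs $(v,\chi)$ where $v$ is a white
normal form and $\chi$ a pointer for $\ty(v)$. For a stack $\kappa$, a
terminating term $t$, and a pointer $\chi$ for $\ty(t)$ we let
\[
\kappa\push{t}{\chi} = \begin{cases}
\kappa \cdot (\nf t,\chi) & \text{if $\nf t$ is white} \\
\kappa & \text{otherwise}
\end{cases}
\]
A stack $\kappa$ \emph{expects} $t$ if $\kappa = \kappa_0\push{t}{\chi}$ for
some $\kappa_0$ and $\chi$.
\end{definition}

If $\nf t$ is not white then every stack $\kappa$ expects $t$, with
$\kappa_0 = \kappa$ and $\chi = \xi$. In all cases $\kappa_0$ and $\chi$ are
determined by $\kappa$ and $\nf t$.

A term is \emph{tame} if all its white subterms are terminating. For
$u,u' \in \TT(\FF_1,\{z\})$ we write $u \circ u'$ for $u\{z \mapsto u'\}$.
This operation is associative with unit $z$.

\begin{definition}
\label{def-phi}
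For a stack $\kappa$ and a tame term $t$ we define
$\varphi_\kappa(t) \in \TT(\FF_1,\{z\})$ as follows.
\begin{enumerate}
\item[(a)]
If $t$ is a variable then $\varphi_\kappa(t) = z$.
\item[(b)]
If $t = f(t_1,\dots,t_n)$ is black then
$\varphi_\kappa(t) = f(\varphi_\kappa(t_1),\dots,\varphi_\kappa(t_n))$.
\item[(c)]
If $t = g(t_1,\dots,t_n)$ is white and $\kappa = \kappa_0\push{t}{\chi}$ then
$\varphi_\kappa(t) = \varphi_{\kappa_0\push{t_i}{\chi'}}(t_i)$, where
$(i,\chi')$ is the descent of $\chi$ through $g(\square,\dots,\square)$.
\item[(d)]
If $t$ is white and not expected by $\kappa$ then
$\varphi_\kappa(t) =
\varphi_\kappa(t'_1) \circ \dots \circ \varphi_\kappa(t'_k)$, where
$t'_1,\dots,t'_k$ are the one-step reducts of $t$ in some fixed order. For
$k = 0$ this is $z$.
\end{enumerate}
\end{definition}

Write $t \succ u$ if $u$ is a proper subterm of $t$, or if $t$ is terminating
and $t \to u$. This relation is well-founded and justifies the recursion.
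Clause~(d) is the only place where we use that the TRSs are finite.

\begin{example}
Let $\RR_1$ consist of $\MM$ and the rules $\m a \to \m c$ and
$\m b \to \m c$, and let $\RR_2 = \SP$. The term
\[
t = \m{fst}(\m m(\m{pair}(\m a,x),\m{pair}(\m c,x),\m{pair}(\m b,x)))
\]
has the black normal form $\m c$. Starting from the empty stack $\epsilon$,
clause~(c) pushes $\m{pair}(\m c,x)$ with the pointer
$s \mapsto \xi(\m{fst}(s))$. Then (b) keeps $\m m$, and (c) selects the first
component of each pair. So $\varphi_\epsilon(t) = \m m(\m a,\m c,\m b)$. Like
$t$, this term rewrites to both $\m a$ and $\m b$.

For clause~(d), take $\RR_1 = \{ \m f(x) \to x,\ \m g(x) \to x \}$ and
$\RR_2 = \{ \m 0 + x \to x,\ x + \m 0 \to x \}$. The term
$t = \m f(\m 0) + \m g(\m 0)$ has a white normal form, but it rewrites to each
of the black terms $\m f(\m 0)$ and $\m g(\m 0)$. Neither argument alone can
stand in for $t$. Instead $\varphi_\epsilon(t)$ is $\m f(\m g(z))$ or
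$\m g(\m f(z))$, which rewrites to both $\m f(z)$ and $\m g(z)$.
\end{example}

\subsection{Simulation of Rewrite Steps}
\label{sec-simulation}

Clause~(c) extends from single symbols to contexts.

\begin{lemma}
\label{lem-context}
Let $C$ be a white context, $t = C[t_1,\dots,t_n]$ a terminating term, and
$\kappa = \kappa_0\push{t}{\chi}$. If $(i,\chi')$ is the descent of $\chi$
through $C$ then
$\varphi_\kappa(t) = \varphi_{\kappa_0\push{t_i}{\chi'}}(t_i)$.
\end{lemma}

\begin{proof}
We use induction on $C$. For $C = \square$ the descent is $(1,\chi)$ and there
is nothing to show. Let $C = g(C_1,\dots,C_m)$ and $t = g(u_1,\dots,u_m)$. Let
$(j,\chi_1)$ be the descent of $\chi$ through $g(\square,\dots,\square)$, and
let $(l,\chi_2)$ be the descent of $\chi_1$ through $C_j$, with holes numbered
as in $C$. Clause~(c) and the induction hypothesis give
\[
\varphi_\kappa(t) = \varphi_{\kappa_0\push{u_j}{\chi_1}}(u_j) =
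\varphi_{\kappa_0\push{t_l}{\chi_2}}(t_l)
\]
If $s_1,\dots,s_n$ have types $\ty(t_1),\dots,\ty(t_n)$, then the arguments of
$C[s_1,\dots,s_n]$ have types $\ty(u_1),\dots,\ty(u_m)$ by
Lemma~\ref{lem-types}. Two applications of~\eqref{eq-descent} yield
$\chi(C[s_1,\dots,s_n]) = \chi_2(s_l)$. Hence $(l,\chi_2) = (i,\chi')$ by
uniqueness of descents.
\end{proof}

A rewrite step is \emph{outer} if there is no white symbol at or above its
position. A tame term has the form $L[t_1,\dots,t_n]$ where $L$ is a black
context, possibly $\square$, and the $t_i$ are terminating and not black. An
outer step produces a black context filled with some of the $t_i$. Any other
step rewrites one of the $t_i$. So reducts of tame terms are tame.

\begin{lemma}
\label{lem-simulation}
If $t$ is tame and $t \to t'$ then
$\varphi_\kappa(t) \to_{\RR_1}^* \varphi_\kappa(t')$ for every stack $\kappa$.
If the step is outer then
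$\varphi_\kappa(t) \to_{\RR_1}^+ \varphi_\kappa(t')$.
\end{lemma}

\begin{proof}
We use induction on $t$ with respect to $\succ$. There are three cases, and
outer steps occur only in the first.
\begin{enumerate}
\item
Let $t$ be black. A step below the root is handled by clause~(b) and the
induction hypothesis. For a root step we have $t = \ell\sigma$ and
$t' = r\sigma$ with $\ell \to r \in \RR_1$. Let
$\theta(v) = \varphi_\kappa(v\sigma)$ for $v \in \Var(\ell)$. Then
$\varphi_\kappa(t) = \ell\theta \to_{\RR_1} r\theta = \varphi_\kappa(t')$.
\item
Let $t = g(t_1,\dots,t_n)$ be white and $\kappa = \kappa_0\push{t}{\chi}$. As
$\nf t = \nf{t'}$, also $\kappa = \kappa_0\push{t'}{\chi}$. A step below the
root leaves the normal forms of the arguments unchanged. So clause~(c) uses
the same index $i$ and the same stack for $t$ and $t'$. If the step is in
$t_i$ we apply the induction hypothesis, and otherwise
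$\varphi_\kappa(t) = \varphi_\kappa(t')$.

For a root step we have $t = \ell\sigma$ and $t' = r\sigma$ with
$\ell \to r \in \RR_2$. Write $\ell = C[v_1,\dots,v_k]$ and
$r = D[w_1,\dots,w_m]$ with white contexts $C$ and $D$ and variables
$v_1,\dots,v_k,w_1,\dots,w_m$. Let $(i,\chi')$ and $(j,\chi'')$ be the
descents of $\chi$ through $C$ and $D$. By Lemma~\ref{lem-context},
\[
\varphi_\kappa(t) = \varphi_{\kappa_0\push{v_i\sigma}{\chi'}}(v_i\sigma)
\qquad
\varphi_\kappa(t') = \varphi_{\kappa_0\push{w_j\sigma}{\chi''}}(w_j\sigma)
\]
Let $\theta$ map every $v \in \Var(\ell)$ to a term of type $\ty(v\sigma)$.
Because $\ell\theta \to_{\RR_2} r\theta$,
\[
\chi'(v_i\theta) = \chi(\ell\theta) = \chi(r\theta) = \chi''(w_j\theta)
\]
The choice $v\theta = \ty(v\sigma)\{x \mapsto v\}$ shows that $v_i = w_j$.
Letting $v_i\theta$ range over all terms of its type shows that
$\chi' = \chi''$. Hence $\varphi_\kappa(t) = \varphi_\kappa(t')$.
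\item
Let $t$ be white and not expected by $\kappa$. Then $\nf t$ is white and not
expected by $\kappa$ either, so $\varphi_\kappa(\nf t) = z$. We have
$\varphi_\kappa(t) = u_1 \circ \dots \circ u_k$ with
$u_j = \varphi_\kappa(t'_j)$ as in clause~(d). The induction hypothesis applies
to every step of a sequence $t'_j \to^* \nf t$, so $u_j \to_{\RR_1}^* z$ for
all $j$. Rewriting is closed under contexts and substitutions, so any factor
of $u_1 \circ \dots \circ u_k$ can be removed by $\RR_1$-steps. We remove all
factors except $\varphi_\kappa(t')$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem-tame}
Tame terms are terminating.
\end{lemma}

\begin{proof}
Consider an infinite rewrite sequence from a tame term. By
Lemma~\ref{lem-simulation} and termination of $\RR_1$, it has a tail without
outer steps. Write the first term of this tail as $L[t_1,\dots,t_n]$ as above.
All later steps take place at or below the holes of $L$. This is impossible
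because the $t_i$ are terminating.
\end{proof}

\subsection{Proof of the Modularity Theorems}
\label{sec-proofs}

Theorem~\ref{thm-main} is immediate from Theorem~\ref{thm-roles}.

\begin{proof}[Proof of Theorem~\ref{thm-roles}]
The union is confluent by Theorem~\ref{thm-toyama}, so there is a minimal
non-terminating term. By symmetry we may assume that it is black. It is then
tame, so $\RR_2$ has a Taylor term by Lemma~\ref{lem-tame}.

The claim about $\RR_1$ is obtained by the argument of Gramlich~\cite{G94}.
Drop the stacks from Definition~\ref{def-phi} and replace clauses~(c) and~(d)
by
\[
\varphi(t) = \m G(\varphi(t'_1),\m G(\dots,\m G(\varphi(t'_k),z)\dots))
\]
for every white term $t$ with one-step reducts $t'_1,\dots,t'_k$. Now
Lemma~\ref{lem-simulation} holds with $\RR_1 \cup \CE$ in place of $\RR_1$.
The first case is unchanged, and for white terms the rules of $\CE$ suffice.
If $\RR_1$ were $\CE$-terminating, the proof of Lemma~\ref{lem-tame} would
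again show that tame terms terminate.
\end{proof}

\section{Applications}
\label{sec-applications}

\subsection{Left-Linear and Non-Collapsing Systems}

Two classical criteria are instances of Theorem~\ref{thm-main} for the same
reason: in both cases every idempotent term is convertible to a variable.

\begin{lemma}
\label{lem-classical}
Non-collapsing TRSs and left-linear confluent TRSs are Taylor-free.
\end{lemma}

\begin{proof}
In both cases $x$ and $y$ are not convertible. Suppose $t$ is a Taylor term.
In a non-collapsing TRS a variable is convertible only to itself, so $t$ is a
variable. In a left-linear confluent TRS we have $t^x \to^* x$. The same rules
can be applied at the same positions of $t$, so $t$ rewrites to a variable.
Either way $t \conv x_i$ for some $i$, and thus
$x \conv t\sigma_i \conv t\tau_i \conv y$, a contradiction.
\end{proof}

For finite complete systems we thus recover the theorem of Toyama, Klop, and
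Barendregt~\cite{TKB95} and the non-collapsing case of~\cite{R87}. Moreover,
the two hypotheses may be mixed.

\begin{corollary}
The union of two disjoint finite complete TRSs is complete if each of them is
left-linear or non-collapsing. \qed
\end{corollary}

\subsection{Safe Extensions}

Theorem~\ref{thm-roles} allows us to put all hypotheses on one component.

\begin{corollary}
\label{cor-safe}
Let $\cS$ be finite, complete, Taylor-free, and $\CE$-terminating. Then
$\RR \cup \cS$ is complete for every finite complete TRS $\RR$ disjoint from
$\cS$. \qed
\end{corollary}

\begin{example}
Every step of $\SP \cup \CE$ decreases the size of terms. By
Example~\ref{ex-sp} and Corollary~\ref{cor-safe}, adding surjective pairing
with fresh symbols preserves the completeness of any finite TRS. The same
holds for the rule $\m g(x,x) \to x$, for which the leftmost variable is a
selector. Both systems are collapsing and not left-linear, and the other
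component may be collapsing, duplicating, and non-left-linear at once.
\end{example}

\subsection{Several Components}

Bodor, Gyenizse, Mar\'oti, and Z\'adori~\cite{BGMZ24} proved that if two
equational theories over disjoint signatures have no Taylor term, then neither
has their union. Hence Theorem~\ref{thm-main} can be iterated.

\begin{corollary}
The union of finitely many pairwise disjoint, finite, complete, Taylor-free
TRSs is complete and Taylor-free. \qed
\end{corollary}

\section{Necessity of Taylor-Freeness}
\label{sec-converse}

We now show that every Taylor term gives rise to a counterexample.

\begin{theorem}
\label{thm-converse}
Let $\cS$ be a complete TRS with a Taylor term. There is a finite, complete,
non-collapsing TRS $\RR$ disjoint from $\cS$ such that no complete TRS over the
joint signature, finite or infinite, is equivalent to $\RR \cup \cS$. In
particular $\RR \cup \cS$ is not terminating.
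\end{theorem}

Together with Theorem~\ref{thm-main} and Lemma~\ref{lem-classical}, this gives
the characterization announced in the introduction.

\begin{corollary}
For a finite complete TRS $\cS$ the following statements are equivalent, where
$\RR$ ranges over the finite complete TRSs disjoint from $\cS$.
\begin{enumerate}
\item $\cS$ is Taylor-free.
\item $\RR \cup \cS$ is complete for every Taylor-free $\RR$.
\item $\RR \cup \cS$ is complete for every non-collapsing $\RR$.
\item $\RR \cup \cS$ is equivalent to a complete TRS for every non-collapsing
$\RR$. \qed
\end{enumerate}
\end{corollary}

A Taylor term need not provide a choice between its arguments, as the last TRS
of Example~\ref{ex-taylor} shows. So we cannot imitate Drosten's example.
Instead we construct a system of inequalities over a finite poset that has no
solution in the poset (Section~\ref{sec-crown}), but has one among terms built
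with the Taylor term. A single rule tests these inequalities over and over
(Section~\ref{sec-partner}). Finally we show that every equivalent complete TRS
must simulate this rule (Section~\ref{sec-forced}).

We fix a Taylor term $t$ of $\cS$, with $n$, $\sigma_i$, and $\tau_i$ as in
Definition~\ref{def-taylor}, and write $N = \{1,\dots,n\}$.

\subsection{An Unsolvable System of Inequalities}
\label{sec-crown}

Let $Q = \{0,1,2,3\}$, with addition modulo $4$, and $Q^+ = Q \cup \{a,b\}$.
We order $Q^+$ in three levels of two incomparable elements each:
\[
1,3 \quad > \quad 0,2 \quad > \quad a,b
\]
Tuples and functions are ordered pointwise. For $q \in Q$ and $I \subseteq N$,
the tuple $q_I \in Q^n$ has $q$ in the components from $I$ and $0$ elsewhere.
For $f\colon Q^n \to Q$ we let $f_I(q) = f(q_I)$. The comparabilities in $Q$
form a cycle, and the next lemma is proved by counting how often a map winds
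around it.

\begin{lemma}
\label{lem-crown}
Let $f\colon Q^n \to Q$ be monotone with $f_N \geq \mathrm{id}$. There is an
$i \in N$ such that, whenever $i \in I \setminus J$, no monotone
$g\colon Q \to Q$ satisfies both $f_I \geq g$ and $f_J \geq g$.
\end{lemma}

\begin{proof}
For comparable $p,q \in Q$ let $\delta(p,q)$ be the integer in $\{-1,0,1\}$
that is congruent to $q - p$ modulo $4$. Then $\delta(q,p) = -\delta(p,q)$. A
weakly ascending or weakly descending sequence $p_0,\dots,p_k$ in $Q$ has at
most one strict step, so
\begin{equation}
\label{eq-chain}
\delta(p_0,p_1) + \dots + \delta(p_{k-1},p_k) = \delta(p_0,p_k)
\end{equation}
Let $h$ be a monotone map from a product of two posets to $Q$, let $u,u'$ be
comparable, and let $v,v'$ be comparable. Then
\begin{multline}
\label{eq-square}
\delta(h(u,v),h(u',v)) + \delta(h(u',v),h(u',v')) \\
= \delta(h(u,v),h(u,v')) + \delta(h(u,v'),h(u',v'))
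\end{multline}
Indeed, the square formed by these four points has its greatest and least
elements in opposite corners. By~\eqref{eq-chain} the two routes between those
corners have the same sum, so the sum around the square is zero.

For monotone $g\colon Q \to Q$ let
$\omega(g) = \sum_{q \in Q} \delta(g(q),g(q+1))$. This is a multiple of $4$, so
$\omega(g) \in \{-4,0,4\}$. We have $\omega(\mathrm{id}) = 4$. If $g \geq g'$
then $\omega(g) = \omega(g')$: apply~\eqref{eq-square} to the evaluation map on
$\{g,g'\} \times Q$ with $v = q$ and $v' = q+1$, and sum over $q$.

Next we claim that
\begin{equation}
\label{eq-additive}
\omega(f_I) = \sum_{i \in I} \omega(f_{\{i\}})
\end{equation}
Consider paths in $\{0,\dots,4\}^n$ that start at the origin, increase one
component by one in each step, and end at the point with $4$ on $I$ and $0$
elsewhere. Read the points modulo $4$ and add up $\delta(f(p),f(p'))$ over all
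steps from $p$ to $p'$. By~\eqref{eq-square}, swapping adjacent steps does not
change the sum, so it is the same for all such paths. Completing one component
after the other gives the right-hand side of~\eqref{eq-additive}. Passing
through $1_I$, $2_I$, and $3_I$ gives the left-hand side, by~\eqref{eq-chain}.

By~\eqref{eq-additive}, at most one $\omega(f_{\{i\}})$ is positive, since two
of them would give a map with $\omega = 8$. Their total is
$\omega(f_N) = \omega(\mathrm{id}) = 4$. So exactly one $\omega(f_{\{i\}})$
equals $4$ and the others are $0$. For this $i$ and $i \in I \setminus J$ we
get $\omega(f_I) = 4$ and $\omega(f_J) = 0$, which excludes a common monotone
lower bound.
\end{proof}

Let $I_i = \{ j \mid \sigma_i(x_j) = x \}$ and
$J_i = \{ j \mid \tau_i(x_j) = x \}$, so that $i \in I_i \setminus J_i$. The
set $W$ of \emph{unknowns} is the disjoint union of $Q^n$ and $N \times Q$. We
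regard it as disjoint from $Q^+$. The set
$E \subseteq W \times (W \cup Q^+)$ of \emph{constraints} consists of the pairs
\begin{enumerate}
\item[(E1)]
$(p,p')$ for $p \geq p'$ in $Q^n$, and $((i,q),(i,q'))$ for $i \in N$ and
$q \geq q'$ in $Q$,
\item[(E2)]
$(q_{I_i},(i,q))$ and $(q_{J_i},(i,q))$ for $i \in N$ and $q \in Q$,
\item[(E3)]
$(q_N,q)$ for $q \in Q$, and
\item[(E4)]
$(v,a)$ and $(v,b)$ for $v \in W$.
\end{enumerate}

\begin{lemma}
\label{lem-unsolvable}
There is no map $\rho\colon W \cup Q^+ \to Q^+$ that is the identity on $Q^+$
and satisfies $\rho(v) \geq \rho(w)$ for all $(v,w) \in E$.
\end{lemma}

\begin{proof}
By (E4), such a map sends $W$ into $Q$. By (E1), its restriction $f$ to $Q^n$
and the maps $g_i(q) = \rho(i,q)$ are monotone. We have $f_N \geq \mathrm{id}$
by (E3), and $f_{I_i} \geq g_i$ and $f_{J_i} \geq g_i$ for all $i$ by (E2).
This contradicts Lemma~\ref{lem-crown}.
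\end{proof}

\subsection{The Partner System}
\label{sec-partner}

The signature of $\RR$ consists of fresh symbols $\m o$, $\bot$, $\m e$,
$\m k$, $\m F$, and $\m c_p$ for $p \in Q^+$. Underscores stand for distinct
variables that occur nowhere else in the rule. The first rules represent the
order on $Q^+$. Here $p \in \{1,3\}$, $q \in \{0,2\}$, and $d \in \{a,b\}$.
\begin{align*}
& \m e(\any) \to \m o \tag{R1} \\
& \m c_p(\m o,x,y,z,\any) \to \m c_0(x,y,z,\m o) \qquad
  \m c_p(x,\m o,y,z,\any) \to \m c_2(x,y,z,\m o) \tag{R2} \\
& \m c_q(x,\m o,y,\any) \to \m c_a(x,y) \qquad
  \m c_q(x,y,\m o,\any) \to \m c_b(x,y) \tag{R3} \\
& \m c_q(\m o,\any,\any,\any) \to \bot \qquad
  \m c_d(\m o,\any) \to \bot \qquad \m c_d(\any,\m o) \to \bot \tag{R4}
\end{align*}
With the abbreviation $\iota = \m e(\m o)$ we define ground terms
\[
[p] = \m c_p(\iota,\iota,\iota,\iota,\m o) \qquad
[q] = \m c_q(\iota,\iota,\iota,\m o) \qquad
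[d] = \m c_d(\iota,\iota)
\]
Rewriting one $\iota$ to $\m o$ and then applying (R2) or (R3) leads one level
down. Hence
\begin{equation}
\label{eq-order}
w \geq w' \text{ in } Q^+ \quad\text{implies}\quad [w] \to_\RR^* [w']
\end{equation}

The test rule uses a variable $x_v$ for each unknown $v \in W$. We write
$\vec x$ for the list of these variables. The lists $\vec\ell$ and $\vec r$
have one entry for each constraint $(v,w) \in E$. The entry of $\vec r$ is
$x_v$. The entry of $\vec\ell$ is $x_w$ if $w \in W$, and it is $\m c_w$
applied to distinct fresh variables if $w \in Q^+$. Let $\vec y$ list all
these fresh variables. The rule is
\[
\m F(\vec x,\vec\ell,z,\any) \to \m F(\vec x,\vec r,\m k(\vec y,z),\m o)
\tag{R5}
\]
The remaining rules serve to join critical pairs:
\begin{align*}
& \m k(\any,\dots,\m o,\dots,\any) \to \bot \qquad
  \m k(\any,\dots,\any,\bot) \to \bot \tag{R6} \\
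& \m F(\any,\dots,\any,\bot,\any) \to \bot \tag{R7} \\
& \m F(\any,\dots,s,\dots,\any) \to \bot \tag{R8}
\end{align*}
In (R6) there is one rule with $\m o$ for each argument place except the last.
In (R8) the term $s$ occupies the place of a constraint $(v,w)$ with
$w \in Q^+$, and it is either $\bot$ or $\m c_{w'}(\any,\dots,\any)$ with
$w' < w$.

The TRS $\RR$ is finite and non-collapsing. All its rules are erasing and all
right-hand sides are normal forms.

\begin{lemma}
\label{lem-complete}
The TRS $\RR$ is complete.
\end{lemma}

\begin{proof}
We begin with termination. A term with terminating arguments and a root other
than $\m F$ is terminating. This is because a root step either produces a
constant in normal form, or replaces $\m c_w$ by some $\m c_{w'}$ with
$w' < w$ whose arguments are former arguments or $\m o$.

So a minimal non-terminating term has root $\m F$. Along an infinite rewrite
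sequence from it the arguments stay terminating. Hence there are infinitely
many root steps, all of them by (R5). They leave the arguments in the places
of $\vec x$ unchanged, so from some point on these arguments are fixed terms
$h(v)$ for $v \in W$. Consider two consecutive root steps after this point and
the place of a constraint $(v,w)$. It holds $h(v)$ after the first step.
Before the second step it holds $h(w)$ if $w \in W$, and a term with root
$\m c_w$ if $w \in Q^+$. A term rewrites to one with root $\m c_w$ only if its
own root is $\m c_{w'}$ with $w' \geq w$. By (E4), every $h(v)$ thus has a root
$\m c_{\rho(v)}$, and the resulting map $\rho$ contradicts
Lemma~\ref{lem-unsolvable}.

It remains to check that both sides of every critical pair rewrite to $\bot$.
\begin{enumerate}
\item
In the overlaps among (R2), (R3), and (R4), each side is $\bot$ or a redex of
(R4). In the root overlaps among (R6), (R7), and (R8), both sides are $\bot$.
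\item
Rule (R5) does not overlap (R8). In its overlap with (R7) we have $z = \bot$,
and (R6) followed by (R7) applies to the result of (R5).
\item
If one of (R2), (R3), (R4) overlaps an entry $\m c_w(\dots)$ of $\vec\ell$, then
a variable of $\vec y$ is instantiated by $\m o$. So (R6) followed by (R7)
applies to the result of (R5). The inner step turns the entry into $\bot$ or a
term with root $\m c_{w'}$ for some $w' < w$, so (R8) applies to the other
side.
\item
If one of (R2), (R3), (R4) overlaps the argument $s$ in (R8), then the result
of the inner step is again a redex of (R8).
\end{enumerate}
There are no other overlaps, so $\RR$ is confluent by Newman's lemma.
\end{proof}

\subsection{Equivalent Complete Systems}
\label{sec-forced}

An erasing rule cannot be reversed. The next lemma shows that the rules of
$\RR$ cannot be avoided in any other way either. We call the symbols of $\RR$
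black and those of $\cS$ white.

\begin{lemma}
\label{lem-forced}
If $\PP$ is a complete TRS equivalent to $\RR \cup \cS$ then
${\to_\RR} \subseteq {\to_\PP^+}$.
\end{lemma}

\begin{proof}
Distinct $\PP$-normal forms are not convertible. A left-hand side of $\RR$ is
convertible to a different variant of itself, obtained by renaming an erased
variable. So it is $\PP$-reducible, and therefore every $\PP$-normal form is an
$\RR$-normal form.

We claim that every $\PP$-normal form $u$ has an $(\RR \cup \cS)$-normal form
$\nf u$, which has the same color as $u$ and contains a white symbol if $u$
does. We use induction on $u$. For variables the claim is clear. Otherwise
write $u = s\theta$, where $s$ is a non-variable term whose function symbols
all have the color of $u$, and $\theta$ maps $\Var(s)$ injectively to terms
that do not have this color. The term $s$ and the terms $v\theta$ for
$v \in \Var(s)$ are $\PP$-normal forms. Let $v\theta' = \nf{(v\theta)}$. These
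terms are pairwise distinct, because the $v\theta$ are not convertible, and
they do not have the color of $u$. Hence $\nf u = s'\theta'$, where $s'$ is the
normal form of $s$ in the TRS of its color. If $u$ is black then $s' = s$, and
the claim follows from the induction hypothesis. If $u$ is white then $s'$ is
not a variable, since otherwise $s$ and $s'$ would be distinct convertible
$\PP$-normal forms. So $\nf u$ is white.

Now let $\ell \to r \in \RR$ and let $u$ be the $\PP$-normal form of $\ell$.
Since $r$ is a normal form of $\RR \cup \cS$, we have $\nf u = r$ by
Theorem~\ref{thm-toyama}. By the claim, $u$ contains no white symbol. Being an
$\RR$-normal form, it equals $\nf u$. Hence $\ell \to_\PP^+ r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
The TRS $\RR$ is complete by Lemma~\ref{lem-complete}. Suppose $\PP$ is
complete and equivalent to $\RR \cup \cS$. For $i \in N$ let $m_i$ be the
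common $\PP$-normal form of $t\sigma_i$ and $t\tau_i$. We have
$t^x \to_\PP^* x$ and $m_i^x \to_\PP^* x$. Define
\begin{align*}
H(p) &= t\{x_1 \mapsto [p_1],\dots,x_n \mapsto [p_n]\}
  && \text{for } p = (p_1,\dots,p_n) \in Q^n \\
H(i,q) &= m_i\{x \mapsto [q],\ y \mapsto [0]\}
  && \text{for } (i,q) \in N \times Q \\
H(w) &= [w] && \text{for } w \in Q^+
\end{align*}
Then $H(v) \to_\PP^* H(w)$ for every $(v,w) \in E$. For (E1) this follows
from~\eqref{eq-order} and Lemma~\ref{lem-forced}. For (E2) it follows from the
choice of $m_i$, and for (E3) from $t^x \to_\PP^* x$. For (E4) we first rewrite
all substituted terms to $[a]$, or all to $[b]$, and then use
$t^x \to_\PP^* x$ or $m_i^x \to_\PP^* x$.

For any term $s$ let
\[
T(s) = \m F\bigl((H(v))_{v \in W},\ (H(w))_{(v,w) \in E},\ s,\ \m o\bigr)
\]
This is a redex of (R5). By Lemma~\ref{lem-forced} there is a term $s'$ with
\[
T(s) \to_\PP^+
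\m F\bigl((H(v))_{v \in W},\ (H(v))_{(v,w) \in E},\ s',\ \m o\bigr)
\to_\PP^* T(s')
\]
So $\PP$ is not terminating, a contradiction. Finally, $\RR \cup \cS$ is
confluent by Theorem~\ref{thm-toyama}. As it is not complete, it is not
terminating.
\end{proof}

\section{Related Work}
\label{sec-related}

\subsection{Modularity of Termination}

The closest result to Theorem~\ref{thm-roles} is that of Gramlich~\cite{G94},
which Ohlebusch~\cite{O94} extended from finitely branching to arbitrary
systems. If a disjoint union of terminating systems is not terminating, then
one of them has a collapsing rule and the other is not $\CE$-terminating. For
finite complete systems we replace the collapsing rule by a Taylor term, and
Theorem~\ref{thm-converse} shows that nothing more can be said about that
component. Translating a term by collecting the translations of its reducts,
as in clause~(d) of Definition~\ref{def-phi}, is an idea from~\cite{G94}.

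The theorem of~\cite{TKB95} was reproved and generalized by Schmidt-Schau\ss,
Marchiori, and Panitz~\cite{SMP95}. They keep left-linearity and weaken
confluence to the requirement that no term rewrites to two distinct variables.
Piling up collapsible layers in order to simulate a choice, which is the role
of $\circ$ in clause~(d), comes from this line of work. Their result is
incomparable to ours, since we need confluence and finite branching. For the
latter reason we also do not recover~\cite{TKB95} for infinitely branching
systems.

Gramlich~\cite{G96} studied uniquely collapsing systems, in which the variable
at the end of a collapsing sequence can be traced back to a single occurrence.
A selector only has to choose consistently among several occurrences. This is
why $\m g(x,x) \to x$ and surjective pairing are covered here. Another way to
obtain modularity is to strengthen termination itself; see~\cite{EFR26} for a
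recent result on total termination.

The counterexamples in~\cite{T87b,D89,M90,O95} concern particular pairs of
rewrite systems. Theorem~\ref{thm-converse} applies to every complete system
with a Taylor term, and it rules out all equivalent systems at once.

\subsection{Universal Algebra}

Taylor~\cite{T77} introduced his terms to study the homotopy groups of
topological algebras. Lemma~\ref{lem-crown} is a discrete argument of this
kind. That the poset $Q$ has no monotone Taylor operation is known from the
work of Larose and Z\'adori~\cite{LZ05}. We need a variant in which the
identities hold only up to comparability, and have therefore given a direct
proof. The theorem of~\cite{BGMZ24} says that Taylor-freeness is itself a
modular property of equational theories. It does not concern termination, and
we use it only to pass from two components to several.

\section{Conclusion}
\label{sec-conclusion}

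We have shown that Taylor-freeness marks the exact boundary for the modularity
of completeness among classes of finite rewrite systems that contain the
non-collapsing ones. Left-linearity is one way to guarantee this property of
the equational theory. When the property fails, there is a partner for which
the union has no complete presentation over the joint signature.

Two questions remain. Our translation needs every term to have finitely many
one-step reducts, and we do not know whether Theorem~\ref{thm-main} holds
without this assumption. Furthermore, Theorem~\ref{thm-converse} does not
exclude complete presentations with auxiliary function symbols. We leave open
whether a finite presentation of that kind exists for every disjoint union of
finite complete systems.

\end{document}
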